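# Hypoelliptic differential operators without parametrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Schwartz, a differential operator with a very regular left parametrix is hypoelliptic. It is also classical that the transpose of a hypoelliptic operator is locally solvable in distributions. We show that the first statement has no converse and that the second does not extend to smooth solutions. In every dimension $n\ge2$ we give a hypoelliptic operator with real polynomial coefficients whose transposed equation has no smooth local solution for generic smooth data. This operator gains three derivatives on test functions but loses infinitely many on distributions. In every dimension $n\ge 3$ we give a second hypoelliptic operator such that each fundamental solution of its transpose, with pole at the origin, is singular along a line segment.

## 1 Introduction

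This paper examines what follows from the hypoellipticity of a linear differential operator when nothing else is assumed. We consider three questions. Does a hypoelliptic operator have a parametrix? Does the transposed equation have smooth local solutions? Does high but finite regularity of the right-hand side force any regularity of the solution? For constant coefficients all three answers are affirmative. We show that all three can be negative for polynomial coefficients.

Let $P$ be a differential operator with smooth coefficients on an open set $U\subset\mathbb R^n$, and let $P^t$ be its transpose. It is *hypoelliptic* if $\operatorname{sing\,supp}w=\operatorname{sing\,supp}Pw$ for all distributions $w$ on open subsets of $U$. An operator $T$ is *very regular* if both $T$ and $T^t$ map $C_c^\infty(U)$ continuously into $C^\infty(U)$ and its kernel is smooth off the diagonal. It is a *left parametrix* of $P$ if
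$$TP=I+S\quad\text{on }\mathcal E'(U),\tag{1}$$
where $S$ has a smooth kernel. Schwartz proved that an operator with a very regular left parametrix is hypoelliptic ([14, Chapter V], [16, Chapter 52]). For $z\in U$, the distribution $E=T^t\delta_z$ then satisfies
$$P^tE-\delta_z\in C^\infty(U),\qquad \operatorname{sing\,supp}E=\{z\}.\tag{2}$$

Two partial converses are classical [16, Chapter 52]. If $P$ is hypoelliptic, then
$$P^tv=f\tag{3}$$
has local distribution solutions for smooth $f$. If $P$ and $P^t$ are both hypoelliptic, then $P$ has locally a very regular two-sided fundamental kernel, and the solutions of (3) are smooth. The second result covers hypoelliptic operators of constant strength and formally self-adjoint hypoelliptic operators.

Hypoelliptic operators can behave badly in other respects. Kannai [8] found one that is not locally solvable, and Parenti and Rodino [12] found some that are not microhypoelliptic. Stein [15], Parenti and Parmeggiani [11] and Kohn [9] gave examples that gain no derivatives or lose a large finite number of them. Christ [2, Section 4] distinguishes the loss in a priori estimates for test functions from the loss in local Sobolev regularity, and remarks that the two might differ. The relation between smooth and distributional solvability on compact manifolds is discussed in [1]. To our knowledge, the three questions above have remained undecided for general hypoelliptic operators.

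To describe our examples, let $n=d+1$ and write points as $(x,y)\in\mathbb R^d\times\mathbb R$. Let $\Delta$ be the Laplacian in $x$, and put $R_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i}$ and $\Omega=\sum_{i<j}R_{ij}^2$. Thus $\Omega=0$ if $d=1$. For $d\ge1$ we define $P_1=L_1K_1$, where
$$K_1=\partial_y+y\Delta+2,\qquad L_1=\partial_y^2-y^2\Delta^2+4\Delta\,(x\cdot\partial_x+y\partial_y-\Omega).\tag{4}$$
For $d\ge2$ we write $x=(t,x')$ and define $P_2=L_2K_2^2$, where
$$K_2=\partial_y+3y\Delta,\qquad L_2=\partial_y^2-y^2\Delta^2+\Delta\partial_t.\tag{5}$$

Both operators are hypoelliptic in $\mathbb R^n$, and neither has a very regular left parametrix near the origin. For $P=P_1$ and generic smooth $f$, equation (3) has no smooth solution near $0$. Moreover, for every $N$ there is a distribution $w$ with
$$\operatorname{sing\,supp}w=\{0\},\qquad P_1w\in C^N(\mathbb R^n),\qquad w\notin H^{-N}\text{ near }0.\tag{6}$$
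This happens although, for every bounded open set $U$,
$$\|w\|_{H^3}\le C\big(\|P_1w\|_{L^2}+\|w\|_{L^2}\big),\qquad w\in C_c^\infty(U).\tag{7}$$
For $P=P_2$, even the weaker property (2) fails at $z=0$. Our operators have orders six and eight, and we do not determine the least possible order.

The factors $K_i$ are variants of Kannai's operator. They are hypoelliptic, and their ranges satisfy orthogonality conditions. The factors $L_i$ have singular solutions, indexed by the Hermite functions. The products are hypoelliptic because no superposition of these solutions satisfies the orthogonality conditions modulo smooth functions. On the other hand, the $k$-th solution violates them by an amount that decreases rapidly with $k$, and this excludes a parametrix. The reduction to an oscillator in $y$ goes back to Grušin [4]. The recovery of coefficients from a sum of real exponentials in Section 5 is related to the moment method of control theory [3].

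Section 2 fixes the function spaces and treats the factors $K_i$. Section 3 contains a regularity result for the factors $L_i$. The assertions on $P_1$ are proved in Section 4. In Section 5 we show that $P_2$ is hypoelliptic, and in Section 6 we study the fundamental solutions of its transpose.

## 2 Moderate distributions and Hermite expansions

In what follows $\omega$ is an open ball in $\mathbb R^d$, a hat denotes the Fourier transform in $x$, and $\lambda=|\xi|$. We fix a radial function $\psi\in C^\infty(\mathbb R^d)$ that vanishes for $\lambda\le1$ and equals $1$ for $\lambda\ge2$.

Put $\mathcal H=s^2-\partial_s^2$ and $e_k=(s-\partial_s)^ke^{-s^2/2}$. Then $\mathcal He_k=(2k+1)e_k$ and
$$\|e_k\|_{L^2}^2=2^kk!\sqrt\pi,\qquad \sum_{k\ge0}\frac{\sigma^k}{k!}e_k(s)=e^{-s^2/2+2\sigma s-\sigma^2}.\tag{8}$$
The normalized functions $h_k=e_k/\|e_k\|_{L^2}$ form an orthonormal basis of $L^2(\mathbb R)$.

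**Definition 2.1.** A distribution $u$ on $\omega\times\mathbb R$ is *moderate* if it vanishes for $|y|\ge1$, is a $C^\infty$ function of $y$ with values in $\mathcal D'(\omega)$, and has the following property: for every $b$ there is an $m$ such that $\{\partial_y^bu(\cdot,y):y\in\mathbb R\}$ is bounded in $H^m_{\rm loc}(\omega)$.

Differential operators with smooth coefficients preserve moderateness. The term is borrowed from Colombeau theory, where regularity means that the order does not depend on the number of derivatives (see [7]). Proposition 3.2 below is a statement of that kind.

**Lemma 2.2.** *Let $P$ be $P_1$ or $P_2$. Then $P$ is hypoelliptic in $\{y\neq0\}$. If $Pw$ is smooth near $(x_0,0)$, then for every sufficiently small ball $\omega$ centred at $x_0$ there is a moderate $\tilde w$ that equals $w$ near $(x_0,0)$ and satisfies $P\tilde w\in C^\infty(\omega\times\mathbb R)$.*

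*Proof.* Give $\partial_x$ weight $1$ and $\partial_y$ weight $2$. The weighted principal symbol of $K_i$ is $i\eta-cy\lambda^2$ with $c>0$. That of $L_i$ has real part at most $-\eta^2-y^2\lambda^4$. So all factors are semi-elliptic where $y\ne0$, and hence hypoelliptic there [6, Sections 11.1 and 13.4].

Let $\tilde w=\theta(y)w$, where $\theta$ has small support and equals $1$ near $0$. By the first assertion, $P\tilde w$ is smooth for $x$ near $x_0$ and all $y$. The operator $P$ is monic in $\partial_y$, with coefficients that are differential operators in $x$. Distribution solutions of such equations with smooth data are $C^\infty$ functions of $y$ with values in $\mathcal D'$ [5, Theorem 4.4.8]. After shrinking $\omega$, the Banach–Steinhaus theorem gives the Sobolev bounds. ∎

Let $\mathcal R$ be either the empty set or the set of all $R_{ij}$. For $m\in\mathbb Z$ put $B^{m,0}=L^2(\mathbb R_y;H^m_{\rm loc}(\omega))$. Define $B^{m,j+1}$ as the space of all $u\in B^{m,j}$ such that
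$$yu\in B^{m+1,j},\qquad \partial_yu\in B^{m-1,j},\qquad Ru\in B^{m,j}\quad(R\in\mathcal R).\tag{9}$$
By induction on $j$, a differential operator in $x$ of order $q$ with smooth coefficients maps $B^{m,j}$ into $B^{m-q,j}$. Membership in $B^{m,j}$ can be tested with cut-offs $\chi\in C_c^\infty(\omega)$. For each $j$, a moderate distribution lies in some $B^{m,j}$.

For compactly supported moderate $v$ and $\lambda\ge1$, define a function $v^\sharp(\lambda)$ on $S^{d-1}\times\mathbb R$ by
$$v^\sharp(\lambda)(\vartheta,s)=\hat v(\lambda\vartheta,s/\lambda).$$
Under this transformation $y$ becomes $s/\lambda$, $\partial_y$ becomes $\lambda\partial_s$, and $R_{ij}$ acts on the sphere. The operator $\Omega$ becomes the spherical Laplacian $\Delta_S$, which is zero if $d=1$.

Put $\Lambda=\mathcal H$ if $\mathcal R$ is empty and $\Lambda=\mathcal H-\Delta_S$ otherwise. Let $\|\phi\|_j=\|\Lambda^{j/2}\phi\|_{L^2}$. This norm is equivalent to the sum of the norms $\|W\phi\|_{L^2}$, taken over all products $W$ of at most $j$ factors $s$, $\partial_s$ and $R\in\mathcal R$. Since $\hat v$ is smooth, Plancherel's formula gives
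$$v\in B^{m,j}\iff\int_1^\infty\lambda^{2m+d-2}\,\|v^\sharp(\lambda)\|_j^2\,d\lambda<\infty.\tag{10}$$
For functions of $s$ alone, $\|\cdot\|_j$ always refers to $\Lambda=\mathcal H$.

**Lemma 2.3.** *A moderate distribution that lies in $B^{m,0}$ for every $m$ is smooth.*

*Proof.* We may assume that it has compact support. By (10) and the inequality $\|\phi\|_j^2\le\|\phi\|_0\|\phi\|_{2j}$, it lies in every $B^{m,j}$. ∎

The next lemma is a version of Kannai's theorem [8].

**Lemma 2.4.** *Let $K=\partial_y+cy\Delta+b$ with constants $c>0$ and $b$. If $w$ is moderate and $Kw$ is smooth, then $w$ is smooth.*

*Proof.* Take $\mathcal R$ empty. We have
$$(Kv)^\sharp=\big(\lambda(\partial_s-cs)+b\big)v^\sharp.\tag{11}$$
For $\phi\in\mathcal S(\mathbb R)$, integration by parts gives $\|(\partial_s-cs)\phi\|_0^2=\|\phi'\|_0^2+c^2\|s\phi\|_0^2+c\|\phi\|_0^2$. Commuting with $s$ and $\partial_s$, we obtain by induction
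$$\|\phi\|_{j+1}\le C_j\|(\partial_s-cs)\phi\|_j.\tag{12}$$
Suppose that $w\in B^{m,1}$. For $\chi\in C_c^\infty(\omega)$ we have $K(\chi w)=\chi Kw+cy[\Delta,\chi]w\in B^{m,0}$. Using (10)–(12) for large $\lambda$, we get $\chi w\in B^{m+1,1}$. Now iterate and apply Lemma 2.3. ∎

## 3 Regularity of uniform order for the left factors

From now on $\mathcal R=\{R_{ij}\}$ when we deal with $L_1$, and $\mathcal R$ is empty when we deal with $L_2$.

The Fourier transform turns $x\cdot\partial_x$ into $-\xi\cdot\partial_\xi-d$. Hence $x\cdot\partial_x+y\partial_y$ acts on $v^\sharp$ as $-\lambda\partial_\lambda-d$, and
$$(L_1v)^\sharp=4\lambda^2(\lambda\partial_\lambda-M)v^\sharp,\qquad M=\tfrac14\mathcal H-\Delta_S-d.\tag{13}$$
Similarly,
$$(L_2v)^\sharp=-\lambda^2(\mathcal H+i\xi_1)v^\sharp.\tag{14}$$

The functions $\Phi_\alpha=Y\otimes h_k$, where $Y$ runs through an orthonormal basis of spherical harmonics, form an orthonormal basis of $L^2(S^{d-1}\times\mathbb R)$. If $-\Delta_SY=\nu Y$, then $\nu$ is a nonnegative integer. The eigenvalues of $\mathcal H-\Delta_S$ and of $M$ on $\Phi_\alpha$ are
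$$\Lambda_\alpha=2k+1+\nu,\qquad \mu_\alpha=\mu_k+\nu,\qquad\text{where }\mu_k=\tfrac k2+\tfrac14-d.$$
Only finitely many $\mu_\alpha$ lie below any given bound.

**Lemma 3.1.** *Let $L$ be $L_1$ or $L_2$, and let $v$ be moderate with compact support. If $v\in B^{m,j}$ and $Lv\in B^{m-2,j}$, then $v\in B^{m,j+2}$.*

*Proof.* For $L_2$ this follows from (10) and (14), since $|2k+1+i\xi_1|\ge2k+1$.

For $L_1$ put $\lambda=e^\tau$, $p=m+(d-1)/2$, $\kappa_\alpha=\mu_\alpha+p$, and
$$F_\alpha(\tau)=\lambda^p\,(v^\sharp(\lambda),\Phi_\alpha),\qquad G_\alpha(\tau)=\tfrac14\lambda^{p-2}\,((L_1v)^\sharp(\lambda),\Phi_\alpha).$$
The hypotheses say that $\sum\Lambda_\alpha^j(\|F_\alpha\|^2+\|G_\alpha\|^2)<\infty$, with norms in $L^2(0,\infty)$. By (13) we have $F_\alpha'-\kappa_\alpha F_\alpha=G_\alpha$. Thus $F_\alpha\in H^1(0,\infty)$ and
$$\|G_\alpha\|^2=\|F_\alpha'\|^2+\kappa_\alpha^2\|F_\alpha\|^2+\kappa_\alpha|F_\alpha(0)|^2.\tag{15}$$
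Since $\kappa_\alpha\ge\Lambda_\alpha/8$ for all but finitely many $\alpha$, it follows that $\sum\Lambda_\alpha^{j+2}\|F_\alpha\|^2<\infty$. ∎

**Proposition 3.2.** *Let $L$ be $L_1$ or $L_2$. If $u$ is moderate and $Lu$ is smooth, there is an $m$ such that $u\in B^{m,j}$ for all $j$.*

*Proof.* We first check that, for $\chi\in C_c^\infty(\omega)$,
$$[L,\chi]:\ B^{q+1,j+1}\cap B^{q,j+2}\longrightarrow B^{q-1,j}.$$
By (9), the terms $y^2[\Delta^2,\chi]$, $[\Delta,\chi]y\partial_y$ and $[\Delta,\chi]\Omega$ map $B^{q,j+2}$ into $B^{q-1,j}$. The remaining terms are $\Delta[\Omega,\chi]$ and operators of order two in $x$. These map $B^{q+1,j+1}$ into $B^{q-1,j}$.

Choose $m$ with $u\in B^{m,1}$, and suppose inductively that $u\in B^{m,j+1}$. Being moderate, $u$ lies in $B^{q,j+2}$ for some integer $q\le m$. If $q<m$, then $L(\chi u)\in B^{q-1,j}$ for every $\chi$, and Lemma 3.1 gives $u\in B^{q+1,j+2}$. After finitely many steps we reach $u\in B^{m,j+2}$. ∎

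## 4 A hypoelliptic operator whose transpose has no smooth solutions

**Proposition 4.1.** *The operator $P_1$ is hypoelliptic in $\mathbb R^{d+1}$.*

*Proof.* By Lemma 2.2 we need only consider moderate $w$ with $P_1w$ smooth on $\omega\times\mathbb R$. Put $u=K_1w$. By Lemma 2.4 it suffices to show that $u$ is smooth.

Suppose first that $0\notin\omega$. Write $B^{m,\infty}=\bigcap_jB^{m,j}$. By Proposition 3.2, $u\in B^{m,\infty}$ for some $m$. All terms of $L_1$ other than $4\Delta\,x\cdot\partial_x$ map $B^{m,\infty}$ into $B^{m-2,\infty}$. Since $\Delta\,x\cdot\partial_x=(x\cdot\partial_x+2)\Delta$, the equation gives
$$x\cdot\partial_x\Delta u\in B^{m-2,\infty}.$$
We also have $R_{ij}\Delta u\in B^{m-2,\infty}$. The vector fields $x\cdot\partial_x$ and $R_{ij}$ span the tangent space of $\omega$ at every point. Therefore $\Delta^2(\chi u)\in B^{m-3,\infty}$ for all $\chi\in C_c^\infty(\omega)$, and (10) yields $u\in B^{m+1,\infty}$. By iteration $u$ is smooth.

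It remains to treat the origin. We already know that $w$ is smooth away from $0$. After a cut-off we may therefore assume that $w$ has compact support and $L_1u\in C_c^\infty$. Then $g(\lambda)=(L_1u)^\sharp(\lambda)/(4\lambda^2)$ is rapidly decreasing in $L^2(S^{d-1}\times\mathbb R)$. Since $M\ge-d$, so is
$$r(\lambda)=-\int_\lambda^\infty(\lambda/\rho)^{M}g(\rho)\,\frac{d\rho}{\rho}.$$
By (13), the coefficient of $\Phi_\alpha$ in $u^\sharp-r$ is a constant multiple of $\lambda^{\mu_\alpha}$. As $\|u^\sharp(\lambda)\|_0$ grows at most polynomially, only finitely many of these constants are nonzero. Thus
$$u^\sharp(\lambda)=r(\lambda)+\sum_{k,Y}a_{k,Y}\,\lambda^{\mu_k+\nu}\,Y\otimes e_k$$
with a finite sum.

Now we use that $u=K_1w$. The function $Z_\lambda(s)=e^{-s^2/2+2s/\lambda}$ satisfies $(s+\partial_s)Z_\lambda=(2/\lambda)Z_\lambda$. By (11) and the definition of $e_k$,
$$\int u^\sharp(\lambda)Z_\lambda\,ds=0,\qquad \int e_kZ_\lambda\,ds=\sqrt\pi\,e^{1/\lambda^2}(2/\lambda)^k.$$
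The functions $Z_\lambda$, $\lambda\ge1$, are bounded in $L^2$. Hence, for each $Y$, the finite sum
$$\sum_k2^ka_{k,Y}\,\lambda^{\mu_k+\nu-k}$$
is rapidly decreasing. Its exponents $\frac14-d+\nu-\frac k2$ are distinct, so all $a_{k,Y}$ vanish. Thus $u^\sharp=r$, and $u$ is smooth by Lemma 2.3. ∎

**Lemma 4.2.** *For every $N\in\mathbb N$ there is a distribution $w$ satisfying (6).*

*Proof.* Let $k=2N+d+4$, and define $w$ by
$$\hat w(\xi,y)=\psi(\xi)\,\lambda^{\mu_k-1}\sum_{l=0}^{k-1}(2/\lambda)^{k-1-l}e_l(\lambda y).$$
For all $\alpha,b,q$ we have
$$|\partial_\xi^\alpha\partial_y^b\hat w|\le C\lambda^{\mu_k-1+b-|\alpha|}(1+\lambda|y|)^{-q}.$$
Consequently $w$ is smooth away from $0$, and $(1-\chi)w\in\mathcal S$ whenever $\chi\in C_c^\infty(\mathbb R^n)$ equals $1$ near $0$.

The Fourier transform of $w$ in all variables, evaluated at $(\xi,\lambda\eta)$, is
$$\lambda^{\mu_k-2}\big(\mathcal Fe_{k-1}(\eta)+O(1/\lambda)\big).$$
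Since $2\mu_k-4-2N+d\ge-1$, it follows that $w\notin H^{-N}$. Hence $\chi w\notin H^{-N}$ for all $\chi$ as above.

Formulas (11) and (13) apply to $w$ as well. The operator in (11) sends $e_l$ to $-\lambda e_{l+1}+2e_l$, so the sum telescopes:
$$(K_1w)^\sharp=\psi\,\big(-\lambda^{\mu_k}e_k+2^k\lambda^{\mu_k-k}e_0\big).$$
The operator $\lambda\partial_\lambda-M$ annihilates $\lambda^{\mu_k}e_k$. For $\lambda\ge2$ we therefore get
$$\widehat{P_1w}(\xi,y)=-2^{k+1}k\,\lambda^{9/4-d-k/2}\,e^{-\lambda^2y^2/2}.$$
As $k/2-9/4>N$, this shows that $P_1w\in C^N$. ∎

**Theorem 4.3.** *Let $n\ge2$. The hypoelliptic operator $P_1$ has the following properties.*

(a) *For all $f$ in a residual subset of $C^\infty(\mathbb R^n)$, the equation $P_1^tv=f$ has no $C^\infty$ solution in any neighbourhood of $0$.*

(b) *On no neighbourhood $U$ of $0$ does $P_1$ have a left parametrix $T$ such that $T^t:C_c^\infty(U)\to C^\infty(U)$ is continuous. In particular, it has no very regular left parametrix.*

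*Proof.* Let $B$ be a ball centred at $0$, and let $B'$ be the concentric ball of half the radius. Cutting off the distributions of Lemma 4.2, we obtain elements $w\in\mathcal E'(B')$ of arbitrarily high order with $P_1w$ continuous.

(a) Consider the Fréchet space
$$X=\{(f,v)\in C^\infty(\mathbb R^n)\times C^\infty(B):\ P_1^tv=f\text{ in }B\}.$$
Suppose that its projection to the first factor has nonmeagre range. By the open mapping theorem the projection is then onto and open. So there are $q\in\mathbb N$, $\varepsilon>0$ and a compact set $Z$ such that every $f$ with $\|f\|_{C^q(Z)}<\varepsilon$ admits a solution $v$ with $|v|<1$ on $B'$. For these $f$, and for all $w$ as above,
$$|\langle w,f\rangle|=|\langle P_1w,v\rangle|\le\|P_1w\|_{L^1}.$$
Thus each $w$ has order at most $q$, a contradiction. The range is therefore meagre. Now let the radius of $B$ tend to zero along a sequence.

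(b) Choose $B\subset U$. There is a $q$ such that $\sup_{B'}|T^tf|\le C\|f\|_{C^q}$ for $f\in C_c^\infty(B')$. By (1),
$$\langle w,f\rangle=\langle P_1w,T^tf\rangle-\langle Sw,f\rangle.$$
Again each $w$ would have order at most $q$. ∎

These phenomena cannot be detected from the a priori estimate for test functions.

**Proposition 4.4.** *The estimate (7) holds for every bounded open set $U$.*

*Proof.* Let $w\in C_c^\infty(U)$, and apply (15) to $v=K_1w$ with $m=2$. All $\kappa_\alpha$ lie in $\frac14+\frac12\mathbb Z$, so $|\kappa_\alpha|\ge c\Lambda_\alpha$. Only finitely many $\kappa_\alpha$ are negative, and for these $|F_\alpha(0)|\le C\|w\|_{H^2}$. Hence
$$\int_1^\infty\lambda^{d+2}\|v^\sharp(\lambda)\|_2^2\,d\lambda\le C\big(\|P_1w\|_{L^2}+\|w\|_{H^2}\big)^2.$$
By (11) and (12), this bounds the $L^2$ norms of $\lambda^3\hat w$ and $\partial_y^3\hat w$ over $\{\lambda\ge\lambda_0\}$, for a fixed large $\lambda_0$.

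For $\lambda\le\lambda_0$ write $\partial_y^3w=P_1w+\sum_{b\le2}A_b\partial_y^bw$, with differential operators $A_b$ in $x$. Since $U$ is bounded,
$$\|\widehat{A_b\partial_y^bw}(\xi,\cdot)\|_{L^2}\le C\|w\|_{H^2}\qquad(\lambda\le\lambda_0).$$
Altogether $\|w\|_{H^3}\le C(\|P_1w\|_{L^2}+\|w\|_{H^2})$, and (7) follows by interpolation. ∎

## 5 Hypoellipticity of the second operator

Let $d\ge2$. The function $G(s)=(1+s)e^{-3s^2/2}$ satisfies $(\partial_s+3s)^2G=0$. Let $\gamma_k=(G,h_k)$. From (8) we get
$$\sum_k\frac{\sigma^k}{k!}(G,e_k)=\sqrt{\pi/2}\,\Big(1+\frac\sigma2\Big)e^{-\sigma^2/2},$$
and therefore
$$\gamma_{2l}=\gamma_0\Big(-\frac14\Big)^l\binom{2l}{l}^{1/2},\qquad \gamma_{2l+1}=\gamma_{2l}\sqrt{\frac{2l+1}8},\qquad\gamma_0>0.$$
In particular,
$$c\,2^{-k}\le|\gamma_k|\le C(k+1)2^{-k/2}.\tag{16}$$

For $\phi\in\mathcal S(\mathbb R)$ define operators $T_\phi$ and $S_\phi$ by
$$\widehat{T_\phi v}(\xi)=\psi(\xi)\int\hat v(\xi,y)\,\lambda\phi(\lambda y)\,dy,\qquad \widehat{S_\phi a}(\xi,y)=\psi(\xi)\,\hat a(\xi)\,\phi(\lambda y).$$

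**Lemma 5.1.** *Let $\omega_2\Subset\omega_1$ be balls, $m\in\mathbb Z$ and $N\in\mathbb N$. There are $C$ and $j$ such that*
$$\|T_\phi v\|_{H^N(\omega_2)}\le C\|\phi\|_j\big(\|v\|_{L^2(\mathbb R;H^{N+1}(\omega_1))}+\|v\|_{L^2(\mathbb R;H^m(\mathbb R^d))}\big),$$
$$\|S_\phi a\|_{L^2(\mathbb R;H^N(\omega_2))}\le C\|\phi\|_j\big(\|a\|_{H^N(\omega_1)}+\|a\|_{H^m(\mathbb R^d)}\big).$$

*Proof.* Both operators are Fourier multipliers in $x$ whose symbols take values in $L^2(\mathbb R_y)$. The $\xi$-derivative of order $\alpha$ of the symbol has norm at most $C_\alpha\|\phi\|_{2|\alpha|}\lambda^{\pm1/2-|\alpha|}$, with the plus sign for $T_\phi$.

Split the argument by a cut-off in $C_c^\infty(\omega_1)$ that equals $1$ near $\overline{\omega_2}$. Plancherel's formula estimates the first part. For the second part, integration by parts in $\xi$ shows that the convolution kernel is smooth and rapidly decreasing away from $x=0$. Each of its seminorms there is bounded by some $C\|\phi\|_j$. ∎

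We call a sequence in a Fréchet space *rapidly decreasing* if every continuous seminorm of its $k$-th term is $O(k^{-N})$ for all $N$. The following lemma is the main step.

**Lemma 5.2.** *Let $Q=(-2r,2r)\times\omega'$, where $\omega'$ is a ball in $\mathbb R^{d-1}$, and let $(v_k)$ be bounded in $H^m_{\rm loc}(Q)$. Assume that*

(i) *$g_k=(\partial_t+2k+1)v_k$ is rapidly decreasing in $C^\infty(Q)$;*

(ii) *$\sum_k\gamma_kv_k\in C^\infty(Q)$.*

*Then $(v_k)$ is rapidly decreasing in $C^\infty\big((-r/8,2r)\times\omega'\big)$.*

*Proof.* The functions
$$b_k(t,x')=\int_{-r}^te^{-(2k+1)(t-t')}g_k(t',x')\,dt'$$
are rapidly decreasing in $C^\infty((-r,2r)\times\omega')$. On this set $v_k-b_k=e^{-(2k+1)t}a_k(x')$ with $a_k\in\mathcal D'(\omega')$. Fix $\chi\in C_c^\infty(\omega')$, and let $A_k(\xi')$ be the Fourier transform of $\chi a_k$.

We test $v_k-b_k$ against $\theta(t)\chi(x')e^{-ix'\cdot\xi'}$, where $0\le\theta\in C_c^\infty(-r,-r/2)$ has integral $1$. This gives
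$$|A_k(\xi')|\le Ce^{-kr}\langle\xi'\rangle^q\tag{17}$$
with $q\ge0$ independent of $k$. Hence
$$F(\zeta)=\sum_k\gamma_kA_k(\xi')\zeta^k$$
is holomorphic in the disc $D=\{|\zeta|<e^r\}$, where it is bounded by $C\langle\xi'\rangle^q$.

For $t>-r/2$, the function $e^{-t}F(e^{-2t})$ is the Fourier transform in $x'$ of $\chi\sum\gamma_k(v_k-b_k)$. The latter is smooth by (ii). So $|F|\le C_N\langle\xi'\rangle^{-N}$ on the interval $J=[e^{-2r},e^{-r}]$, for every $N$.

On the unit circle, the harmonic measure of $J$ in $D\setminus J$ is at least some $\varrho\in(0,1)$. The two-constants theorem [13, Section 4.3] gives
$$\sup_{|\zeta|=1}|F|\le\Big(\sup_J|F|\Big)^{\varrho}\Big(\sup_D|F|\Big)^{1-\varrho}.$$
The right side is rapidly decreasing in $\xi'$. By Cauchy's inequalities and (16),
$$|A_k(\xi')|\le C_N2^k\langle\xi'\rangle^{-N}\qquad\text{for all }N.$$
Take the geometric mean of this bound, with a fixed weight $\epsilon>0$, and of (17), with weight $1-\epsilon$. We choose $\epsilon$ so small that $2^\epsilon e^{-(1-\epsilon)r}\le e^{-r/2}$. Since $N$ is arbitrary, we obtain
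$$|A_k(\xi')|\le C_Ne^{-kr/2}\langle\xi'\rangle^{-N}\qquad\text{for all }N.$$
For $t>-r/8$ we have $e^{-(2k+1)t}\le Ce^{kr/4}$, and the assertion follows. ∎

**Theorem 5.3.** *The operator $P_2$ is hypoelliptic in $\mathbb R^{d+1}$.*

*Proof.* By Lemma 2.2 and translation invariance in $x$, it suffices to consider moderate $w$ with $P_2w$ smooth on $\omega\times\mathbb R$, where $\omega$ is centred at $0$. We must show that $w$ is smooth for $x$ near $0$.

Put $u=K_2^2w$ and $v=\chi u$, where $\chi\in C_c^\infty(\omega)$ equals $1$ near the closure of a ball $\omega_1\ni0$. By Proposition 3.2, $v\in B^{m,j}$ for one $m$ and all $j$. It follows from (10) that
$$v_k=T_{h_k}v\ \text{ is rapidly decreasing in }H^{m-1}(\mathbb R^d).\tag{18}$$
We verify the hypotheses of Lemma 5.2 on a cylinder $Q\Subset\omega_1$ around $0$.

By (14), $g_k=(\partial_t+2k+1)v_k$ satisfies $\Delta g_k=T_{h_k}L_2v$. The distribution $L_2v$ is smooth over $\omega_1$. By Lemma 5.1, (18) and interior regularity for $\Delta$, each seminorm of $g_k$ in $C^\infty(\omega_1)$ is bounded by a power of $k+1$. By (18), the sequence $(g_k)$ is rapidly decreasing in $H^{m-2}$. Interpolation between Sobolev norms now gives (i).

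Next, $\sum\gamma_kv_k=T_Gv$. Since $(\partial_s+3s)^2G=0$, formula (11) shows that $T_GK_2^2(\chi w)=0$. The difference $v-K_2^2(\chi w)$ vanishes over $\omega_1$. So $T_Gv$ is smooth in $\omega_1$ by Lemma 5.1, which is (ii).

Thus $(v_k)$ is rapidly decreasing in $C^\infty$ on a neighbourhood of $0$. The Hermite expansion of $v^\sharp$ reads
$$\psi(D_x)^2v=\sum_kS_{h_k}v_k.$$
By Lemma 5.1 and (18), this series converges in $L^2(\mathbb R;H^N(\omega_2))$ for every $N$, on a fixed small ball $\omega_2\ni0$. The term $(1-\psi(D_x)^2)v$ lies in these spaces too. By Lemma 2.3, $u$ is smooth over $\omega_2$. Two applications of Lemma 2.4 show that $w$ is smooth there. ∎

## 6 Singularities of the fundamental solutions

We test the equation $P_2^tE=\delta_0$ against approximate solutions that grow exponentially in $-t$, at a rate logarithmic in the frequency. Solutions with such growth are a familiar tool for disproving hypoellipticity (compare [10] and [2]).

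**Lemma 6.1.** *For even $k\ge2$ there are $\phi_k\in\mathcal S(\mathbb R)$ with*
$$(\partial_s-3s)^2\phi_k=h_k-(\gamma_k/\gamma_0)h_0.$$
*Each Schwartz seminorm of $\phi_k$ is bounded by a power of $k$, and $|\phi_k(0)|\ge k^{-2}$ for infinitely many even $k$.*

*Proof.* Let $V_k$ be the span of $h_0,h_2,\dots,h_k$. The operator $(\partial_s-3s)^2$ maps $V_{k-2}$ injectively into the hyperplane of $V_k$ orthogonal to $e^{-3s^2/2}$. By dimension count it maps onto this hyperplane. The function $f_k=h_k-(\gamma_k/\gamma_0)h_0$ lies in the hyperplane, so $\phi_k$ exists. The bounds follow from (12).

We have $(e^{-3s^2/2}\phi_k)''=e^{-3s^2/2}f_k$, and hence
$$\phi_k(0)=\int_0^\infty se^{-3s^2/2}f_k\,ds=\tfrac12\big(|s|e^{-3s^2/2},h_k\big)+O(\gamma_k).$$
The even function $|s|e^{-3s^2/2}$ is not in $H^2$, so it is not in the domain of $\mathcal H$. Its Hermite coefficients are therefore not $O(k^{-2})$. The last assertion follows from (16). ∎

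**Theorem 6.2.** *Let $n\ge3$ and $0<r<\frac14\log2$. Let $U$ be an open set containing the segment*
$$\Gamma=\{(t,x',y):\ -r\le t\le0,\ x'=0,\ y=0\}.$$
*If $E\in\mathcal D'(U)$ and $P_2^tE-\delta_0\in C^\infty(U)$, then $\Gamma\subset\operatorname{sing\,supp}E$. In particular, (2) fails for $P_2$ in every neighbourhood of $z=0$, and $P_2$ has no very regular left parametrix there.*

*Proof.* Suppose that $E$ is smooth near $(-r_1,0,0)$ for some $r_1\in(0,r]$. Fix $r_2$ with $r_1<r_2<\frac14\log2$. Choose $\chi\in C_c^\infty(U\cap\{t>-r_2\})$ that equals $1$ near the segment from $(-r_1,0,0)$ to $0$. We can arrange that $E$ is smooth near all points of $\operatorname{supp}\chi$ on the $t$-axis with $t\le-r_1$.

Then $R=P_2^t(\chi E)-\delta_0$ is smooth near the half-axis $t\le0$. By a partition of unity, $R=R_1+R_2+R_3$, where

- $R_1$ is smooth;
- $R_2$ is supported in $\{t>r_0\}$ for some $r_0>0$;
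- $R_3$ vanishes near the $t$-axis.

All three have compact support in $\{t>-r_2\}$. Let $m\ge1$ bound the orders of $\chi E$, $R_2$ and $R_3$. Choose $\beta>0$ with
$$\beta(m+4)<\tfrac12\log2-2r_2,\qquad \beta m<2r_0.\tag{19}$$

Take $b\in C_c^\infty(\{\eta\in\mathbb R^{d-1}:1<|\eta|<2\})$ with integral $1$. For large even $k$ put
$$\nu=e^{\beta k},\qquad\rho(\eta)=\big(|\eta|^2-(2k+1)^2\nu^{-2}\big)^{1/2},$$
and define
$$w_k(t,x',y)=e^{-(2k+1)t}\int e^{i\nu x'\cdot\eta}\,\phi_k(\nu\rho y)\,b(\eta)\,d\eta.$$
On $\operatorname{supp}b$, the functions $\rho$ and $1/\rho$ are bounded with all derivatives, uniformly in large $k$. Hence $w_k=e^{-(2k+1)t}W_k(\nu x',\nu y)$, where each Schwartz seminorm of $W_k$ is bounded by a power of $k$.

On the exponential $e^{-(2k+1)t+i\nu x'\cdot\eta}$, the operator $\Delta$ acts as $-(\nu\rho)^2$. In the variable $s=\nu\rho y$, the operator $P_2$ therefore acts as
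$$-(\nu\rho)^4(\mathcal H-2k-1)(\partial_s-3s)^2.$$
By Lemma 6.1,
$$P_2w_k=-2k\,\frac{\gamma_k}{\gamma_0}\,\nu^4e^{-(2k+1)t}\int e^{i\nu x'\cdot\eta}\,\rho^4h_0(\nu\rho y)\,b(\eta)\,d\eta.$$
Testing the definition of $R$ against $w_k$ gives
$$\phi_k(0)=w_k(0)=\langle\chi E,P_2w_k\rangle-\langle R_1+R_2+R_3,w_k\rangle.\tag{20}$$

Up to constants and powers of $k$, the terms on the right are bounded as follows.

- The first term is bounded by $2^{-k/2}\nu^{m+4}e^{2kr_2}$, by (16).
- The term with $R_2$ is bounded by $\nu^me^{-2kr_0}$.
- The term with $R_1$ is bounded by $\nu^{-N}e^{2kr_2}$ for every $N$, because the $x'$-frequencies of $w_k$ have modulus at least $\nu$.
- The term with $R_3$ has the same bound, because $W_k$ decreases rapidly and $(x',y)$ is bounded away from $0$ on $\operatorname{supp}R_3$.

Choose $N>2r_2/\beta$. By (19), all four terms are exponentially small in $k$. Then (20) contradicts Lemma 6.1. Hence every point of $\Gamma\setminus\{0\}$ lies in $\operatorname{sing\,supp}E$, which is closed. ∎

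**Corollary 6.3.** *Let $P$ be $P_1$ or $P_2$, and let $A$ be any differential operator with smooth coefficients. Then $AP$ and $(AP)^t$ are not both hypoelliptic near $0$. In particular, $P$ is hypoelliptic while $P^*P$ is not.*

*Proof.* Otherwise $AP$ would have a very regular two-sided fundamental kernel $T$ near $0$, by the classical result quoted in the introduction. Then $TA$ would be a very regular left parametrix of $P$, contrary to Theorems 4.3 and 6.2. For the last assertion, note that $P^*=P^t$ and that $P^tP$ is its own transpose. ∎

**Remark 6.4.** A finite-order substitute for (2) holds for every hypoelliptic $P$. Let $U$ be a neighbourhood of $0$ and let $q\in\mathbb N$. The closed graph theorem, applied to $\{w\in H^{-q}_{\rm loc}(U):Pw\in C^\infty(U)\}$, gives
$$|w(0)|\le C\big(\|Pw\|_{C^m(Z)}+\|\chi w\|_{H^{-q}}\big),\qquad w\in C^\infty(U),$$
for some $m$, some $Z\Subset U$ and some $\chi\in C_c^\infty(U)$. By the Hahn–Banach theorem, for every $N$ there is thus an $E_N\in\mathcal E'(U)$ with $P^tE_N-\delta_0\in C^N$.

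For $P_2$ the order $m_N$ of $E_N$ cannot stay bounded. Let $U\subset\{t>-r\}$ with $r<\frac14\log2$. The argument following (20) gives a contradiction as soon as some $\beta$ satisfies
$$\frac{2r}N<\beta<\frac{\frac12\log2-2r}{m_N+4}.$$
Consequently
$$m_N+4\ge N\Big(\frac{\log2}{4r}-1\Big).$$

## References

[1] G. Araújo, I. A. Ferra, and L. F. Ragognette. Global solvability and propagation of regularity of sums of squares on compact manifolds. arXiv:2010.05364, 2020.

[2] M. Christ. A remark on sums of squares of complex vector fields. arXiv:math/0503506, 2005.

[3] H. O. Fattorini and D. L. Russell. Exact controllability theorems for linear parabolic equations in one space dimension. *Arch. Rational Mech. Anal.*, 43:272–292, 1971.

[4] V. V. Grušin. On a class of hypoelliptic operators. *Mat. Sbornik*, 83:456–473, 1970.

[5] L. Hörmander. *The Analysis of Linear Partial Differential Operators*, volume I. Springer-Verlag, second edition, 1990.

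[6] L. Hörmander. *The Analysis of Linear Partial Differential Operators*, volume II. Springer-Verlag, 1983.

[7] G. Hörmann and M. Oberguggenberger. Elliptic regularity and solvability for partial differential equations with Colombeau coefficients. *Electron. J. Differential Equations*, 2004(14):1–30, 2004.

[8] Y. Kannai. An unsolvable hypoelliptic differential operator. *Israel J. Math.*, 9:306–315, 1971.

[9] J. J. Kohn. Hypoellipticity and loss of derivatives. *Ann. of Math.*, 162:943–986, 2005.

[10] Y. Morimoto. A criterion for hypoellipticity of second order differential operators. *Osaka J. Math.*, 24:651–675, 1987.

[11] C. Parenti and A. Parmeggiani. On the hypoellipticity with a big loss of derivatives. *Kyushu J. Math.*, 59:155–230, 2005.

[12] C. Parenti and L. Rodino. Examples of hypoelliptic operators which are not microhypoelliptic. *Boll. Un. Mat. Ital. B (5)*, 17:390–409, 1980.

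[13] T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.

[14] L. Schwartz. *Théorie des distributions*. Hermann, Paris, 1966.

[15] E. M. Stein. An example on the Heisenberg group related to the Lewy operator. *Invent. Math.*, 69:209–216, 1982.

[16] F. Trèves. *Topological Vector Spaces, Distributions and Kernels*. Academic Press, New York, 1967.
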